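\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dsy}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\bar\xi}
\DeclareMathOperator{\di}{div}
\numberwithin{equation}{section}

\begin{document}
\title{Contactless rebound in a viscous fluid: sharp criteria and the role of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit of the spring-mass model for contactless rebound of Gravina, Schwarzacher, Sou\v{c}ek and T\r{u}ma. We give sharp criteria for rebound, identify the limit motion, and prove the law of energy loss that these authors observed numerically. In this model a qualitative change of flatness, which was conjectured to be necessary for rebound, is not: a change of curvature is enough. We then prove rebound, at every impact speed, for a homogeneously deforming neo-Hookean ellipsoid coupled to the Stokes equations with no-slip conditions.
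\end{abstract}

\section{Introduction}

Under no-slip conditions, a smooth rigid body in a viscous incompressible fluid does not reach a wall in finite time \cite{Hil,HT}. Elastic bodies nevertheless bounce. To explain this, Gravina, Schwarzacher, Sou\v{c}ek and T\r{u}ma \cite{GSST} introduced a system of two ODEs for a shell of mass $M$ that carries a mass $m$ on a spring. The drag depends on the distance $h$ to the wall and on the elongation $\xi$ of the spring. They call a rebound \emph{physical} if $h$ has a non-monotone limit as the viscosity tends to zero, and we use the word rebound in this sense.

They prove that a rigid shell sticks to the wall in the limit \cite[Theorem 3.2]{GSST}. Their main result \cite[Theorem 3.3]{GSST} gives a rebound when the drag is monotone in $\xi$ and the order of its singularity at $h=0$ drops as $\xi$ becomes negative. Its conclusion is that the limit is positive at some time after the impact; the limit is not identified. They conjecture that a qualitative change of flatness is necessary for rebound, and that, together with a mechanism for storing energy, it is sufficient. This view has guided later computations \cite{FST,Bench,Ric}. For formal and numerical studies of elastic spheres see \cite{DSH,Ber}, and for the absence of contact for elastic beams see \cite{GH,Liu}. We know of no later theorem on the limit itself. Two questions remain.
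\begin{itemize}
\item[(Q.1)] \emph{Which drag laws produce a rebound, and what is the limit motion?}
\item[(Q.2)] \emph{Is a change of flatness necessary?}
\end{itemize}

Concerning (Q.1), we show that for a monotone drag any persistent dependence on $\xi$ produces a rebound (Theorem \ref{T:mono}), which leads to an explicit critical speed. Under hypotheses weaker than those of \cite[Theorem 3.3]{GSST}, the body leaves the wall once and escapes to infinity (Theorem \ref{T:flat}). For the drag simulated in \cite{GSST}, the coefficient of restitution is exactly $m/(m+M)$, the largest possible value. When the deformation changes only the coefficient of the singularity, we determine the limit for all times and prove a necessary and sufficient condition for rebound, with no monotonicity assumption (Theorem \ref{T:hertz}).

The answer to (Q.2) is no. The film stores the momentum it has absorbed, and the body cannot leave until this has been returned. If the body is less curved while it is pressed against the wall than while it is pulled away, each oscillation returns more than it adds. As in Purcell's discussion of swimming \cite{Pur}, a non-reciprocal cycle produces a net drift.

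The spring-mass model neglects the flow driven by the deformation. This flow is of leading order in the drift, so one may ask whether the effect survives its inclusion. Theorem \ref{T:ell} shows that it does, for an elastic ellipsoid coupled to the Stokes equations without any lubrication approximation.

\subsection{Structure of the paper}
Section \ref{S:mod} describes the two models. Section \ref{S:red} contains the statements and proofs for the spring-mass model, and Section \ref{S:ell} those for the ellipsoid. Section \ref{S:end} lists what is left open. The Stokes estimates are proved in the appendix. Statement numbers in \cite{GSST} refer to the arXiv version of November 2020.

\section{Modeling of the approach to the wall}\label{S:mod}

Throughout, $h_0>0$ is the initial distance, $v>0$ is the initial speed, and $t_0:=h_0/v$. We write $u_\pm:=\max\{\pm u,0\}$. Functions of bounded variation are taken right-continuous.

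\subsection{The spring-mass model}
With $a=M/m>0$, the system of \cite{GSST} is
\begin{equation}\label{sys}
\begin{gathered}
\ddot h-\ddot\xi=a\,b(\xi),\qquad \ddot h=-b(\xi)-\mu\D(h,\xi)\dot h,\\
h(0)=h_0,\quad \dot h(0)=-v,\quad \xi(0)=\dot\xi(0)=0 .
\end{gathered}
\end{equation}
Here $\mu>0$ is the viscosity, $b$ is the elastic force and $\D$ is the drag coefficient. Set
\[
z:=h-\xi,\qquad B(y):=\int_0^y b,\qquad E:=\dot z^2+a\dot h^2+2aB(\xi).
\]
Then $\dot E=-2a\mu\D\dot h^2$, so $\xi$ stays in $K:=\{y:2aB(y)\le(1+a)v^2\}$.

\subsection{An elastic ellipsoid in a Stokes fluid}
Let $N\in\{2,3\}$, $d:=N-1$, and write $x=(x',y)\in\RR^N_+$. The solid is a uniform incompressible neo-Hookean unit ball of mass $m$, as in \cite[Section 2.1]{GSST}. We restrict it to the homogeneous placements
\[
X\mapsto(\ell X',\,cX_N+Z),\qquad \ell:=c^{-1/d},\quad Z:=h+c,
\]
so it is a pseudo-rigid body in the sense of \cite{CM}. Its distance to the wall is $h$. Its kinetic energy is $\frac m2\dot Z^2+\frac12I(c)\dot c^2$ and its elastic energy is $V(c)$, where
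\[
I(c):=\frac m{N+2}\Big(1+\frac1d\,c^{-2-2/d}\Big),\qquad V(c):=\frac k2\big(c^2+d\,c^{-2/d}-N\big),
\]
and $k>0$ is the shear modulus times the volume. Note that $I'<0$, $I''>0$, $I(1)\le m/2$, $V''>0$ and $V(1)=V'(1)=0$. The velocity of the solid is $\dot hU_1+\dot cU_2$, with $U_1:=e_N$ and $U_2:=c^{-1}(-x'/d,\,y-h)$.

Let $\mathcal H$ be the space of solenoidal fields on $\RR^N_+$ with gradient in $L^2$ and zero trace on the wall. Let $\mathcal F$ be the fluid domain and $\Dsy$ the symmetric gradient. Denote by $s_i\in\mathcal H$ the minimizer of $\int_{\mathcal F}|\Dsy s|^2$ subject to $s=U_i$ in the solid. Then $u:=\dot hs_1+\dot cs_2$ solves the Stokes equations in $\mathcal F$ with no-slip conditions. The virtual power of the fluid traction on $U_i$ is
\[
F_i=-\mu(\cR_{i1}\dot h+\cR_{i2}\dot c),\qquad \cR_{ij}:=2\int_{\mathcal F}\Dsy s_i:\Dsy s_j\,dx .
\]
The balance of momentum, tested with $U_1$ and $U_2$, reads
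\begin{equation}\label{ell}
\begin{gathered}
m\ddot Z=F_1,\qquad \frac d{dt}\big(m\dot Z+I(c)\dot c\big)=\tfrac12I'(c)\dot c^2-V'(c)+F_2,\\
h(0)=h_0,\quad\dot h(0)=-v,\quad c(0)=1,\quad\dot c(0)=0 .
\end{gathered}
\end{equation}

\subsection{The drag force}
Define
\[
\kappa(c):=c^{2+2/d},\qquad S(h,c):=\frac{A(h/c)}c,\qquad
A(\zeta):=\frac6{d^2}\int_{|X'|<1/2}\frac{|X'|^2\,dX'}{\big(\zeta+1-\sqrt{1-|X'|^2}\big)^2}.
\]
As $h\to0$, locally uniformly in $c$, we have $S\asymp h^{-1/2}$ if $N=2$ and $S\asymp|\log h|$ if $N=3$. The next result says that $\kappa F_1$ is a time derivative up to a lower order error.

\begin{prop}\label{P:drag}
The matrix $\cR$ is smooth on $(0,\infty)^2$. For $h$ bounded above and $c$ in a compact subset of $(0,\infty)$, and for all $\dot h,\dot c$,
\begin{gather}
\cR_{22}\le C,\qquad|\cR_{12}|\le C(1+S),\label{drag1}\\
|\kappa(c)F_1-\mu\dot S|\le C\mu\sqrt{1+S}\,\|\nabla u\|_{L^2(\RR^N_+)},\label{drag2}
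\end{gather}
where $\dot S:=\dot h\,\partial_hS+\dot c\,\partial_cS$.
\end{prop}

\section{The vanishing viscosity limit of the spring-mass model}\label{S:red}

\subsection{Statement of the main results}
We always assume the following.
\begin{itemize}
\item[(H.1)] $b$ is locally Lipschitz, $yb(y)>0$ for $y\ne0$, and $B(y)\to\infty$ as $|y|\to\infty$.
\item[(H.2)] $\D$ is positive and locally Lipschitz on $(0,\infty)\times\RR$, and $\int_0^1\min_K\D(y,\cdot)\,dy=\infty$.
\end{itemize}
Let $y^-<0<y^+$ be the solutions of $2aB(y)=v^2$, and let $\bx$ solve
\[
\ddot\bx+ab(\bx)=0,\qquad\bx(t_0)=0,\quad\dot\bx(t_0)=v .
\]
This function oscillates between $y^-$ and $y^+$. We denote its period by $P$ and its first zero after $t_0$ by $t_1$. By a \emph{limit} we mean a locally uniform limit $(h,\xi)$ on $[0,\infty)$ of solutions $(h_n,\xi_n)$ of \eqref{sys} with $\mu_n\to0$. Its \emph{release time} is
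\[
t_*:=\inf\{t>t_0:h(t)>0\}\in[t_0,\infty].
\]

\begin{thm}\label{T:str}
Problem \eqref{sys} has a unique global solution with $h>0$, and every sequence $\mu_n\to0$ has a subsequence along which the solutions converge. Every limit has the following properties.
\begin{itemize}
\item[$(i)$] We have $t_*\ge t_1$ and $h(t)=(h_0-vt)_+$ for $t\le t_*$. Moreover $\xi=0$ on $[0,t_0]$ and $\xi=\bx$ between $t_0$ and $t_*$. The fraction of the energy lost at $t_0$ is $M/(M+m)$.
\item[$(ii)$] If $t_*<\infty$ and $p:=-\dot\bx(t_*)>0$, then for all $t>t_*$
\begin{equation}\label{flight}
\ddot\xi+(1+a)b(\xi)=0,\qquad(1+a)h(t)=p(t-t_*)+\xi(t)-\xi(t_*)>0,
\end{equation}
with $(\xi,\dot\xi)=(\bx,\dot\bx)$ at $t_*$.
\item[$(iii)$] The coefficient of restitution $e:=\limsup_{t\to\infty}h(t)/(vt)$ is at most $m/(m+M)$.
\end{itemize}
\end{thm}

Thus a rebound occurs exactly when $t_*<\infty$. The next two theorems use a localized form of the monotonicity assumption of \cite{GSST}.
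\begin{itemize}
\item[(H.3)] There is $h_1>0$ such that $\D(h,\cdot)$ is non-decreasing on $K$ for $h\le h_1$.
\end{itemize}

\begin{thm}\label{T:mono}
Assume {\rm(H.3)}.
\begin{itemize}
\item[$(i)$] If $\limsup_{h\to0}\D(h,\xi_1)/\D(h,\xi_2)<1$ for some $y^-<\xi_1<\xi_2<y^+$, then every limit rebounds.
\item[$(ii)$] If $\lim_{h\to0}\D(h,\xi_1)/\D(h,\xi_2)=1$ for some $\xi_1<y^-$ and $\xi_2>y^+$ in $K$, then no limit rebounds.
\end{itemize}
\end{thm}

The following consequence is immediate.

\begin{cor}\label{C:crit}
Suppose that {\rm(H.2)} and {\rm(H.3)} hold for every $v$, and that the limit $\rho(\xi):=\lim_{h\to0}\D(h,0)/\D(h,\xi)\in[0,\infty]$ exists for every $\xi$. Set
\[
v_c:=\inf\big\{\sqrt{2aB(\xi)}:\rho(\xi)\ne1\big\}\in[0,\infty].
\]
Then every limit rebounds if $v>v_c$, and none does if $v<v_c$.
\end{cor}

The existence of $\rho$ cannot be dropped; see Remark \ref{R:osc}. For the prototype $\D=h^{-1-\xi_+}$ of \cite[Remark 3.4]{GSST} we get $v_c=0$. This drag does not depend on $\xi\le0$, so it is not covered by \cite[Theorem 3.3]{GSST}.

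Next, let $\Phi(h,\xi):=\int_h^{h_0}\D(y,\xi)\,dy$.

\begin{thm}\label{T:flat}
Assume {\rm(H.3)}, and suppose that for some $0<\delta_1<\delta_2<|y^-|$
\begin{equation}\label{flat}
\Phi(h,-\delta_2)/\Phi(h,-\delta_1)\to0\qquad\text{as }h\to0 .
\end{equation}
Then every limit is released no later than the first time at which $\bx=-\delta_2$. It obeys \eqref{flight} for all later times, and
\[
\frac m{m+M}\sqrt{1-2aB(-\delta_2)/v^2}\le e\le\frac m{m+M}.
\]
If \eqref{flat} holds for pairs with $\delta_2$ arbitrarily small, then the whole family converges as $\mu\to0$, with $t_*=t_1$ and $e=m/(m+M)$.
\end{thm}

\begin{rmk}
In \cite[Theorem 3.3]{GSST} it is assumed that $\D(h,-\delta_1)\ge c_1h^{-\gamma_1}$ and $\D(h,-\delta_2)\le\gamma(h)h^{-\gamma_1}$, with $\gamma_1\ge1$ and $\gamma(y)/y$ integrable at $0$. Then $\Phi(h,-\delta_2)\le C_\eta+h^{1-\gamma_1}\int_0^\eta\gamma(y)y^{-1}dy$ for every $\eta>0$, which gives \eqref{flat}. So Theorem \ref{T:flat} contains that result. Its last assertion applies to the drag $c_1h^{-c_2\xi-3/2}+c_3$ simulated in \cite[Section 4.1]{GSST}, provided $c_2>0$ and $c_2\xi\ge-1/2$ on $K$. The loss of the fraction $M/(M+m)$ of the energy was observed numerically there.
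\end{rmk}

Our last theorem on \eqref{sys} concerns deformations that preserve the order of the singularity.

\begin{thm}\label{T:hertz}
Suppose that $\D(h,0)/\D(h,\xi)\to\rho(\xi)\in(0,\infty)$ as $h\to0$, uniformly for $\xi$ in a neighborhood of $[y^-,y^+]$. Then the whole family of solutions converges as $\mu\to0$. The limit is the unique solution, with the data of \eqref{sys}, $W(0)=0$ and $\dot h,W\in BV_{\rm loc}$, of
\begin{equation}\label{lim}
\begin{gathered}
\ddot z=ab(\xi),\qquad dW=\rho(\xi)\big(d\dot h+b(\xi)\,dt\big),\qquad h\ge0,\quad W\ge0,\quad hW=0,\\
\dot h=0\text{ on }\{h=0\},\qquad E\text{ is non-increasing}.
\end{gathered}
\end{equation}
Its release time is
\begin{equation}\label{tstar}
t_*=\inf\{t>t_0:\bar W(t)<0\},\qquad\bar W(t):=v+\int_{t_0}^tb(\bx)\rho(\bx)\,ds .
\end{equation}
A rebound occurs if and only if
\[
\Gamma:=2\int_{y^-}^{y^+}\frac{b(y)\rho(y)}{\sqrt{v^2-2aB(y)}}\,dy<0 .
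\]
\end{thm}

For $\rho\equiv1$ we have $\Gamma=0$ and recover, under (H.1), the trapping result of \cite{GSST}.

\begin{cor}\label{C:curv}
Let $\D$ be a constant multiple of $(R(\xi)/h)^{3/2}$ or of $R(\xi)^2/h$, the lubrication drag of a disk or of a sphere of radius $R(\xi)$. If $R$ is positive, locally Lipschitz and strictly increasing, the body rebounds for every $v>0$. If $R(\xi)=\exp(L\xi)$ with $L$ large, it escapes to infinity, and $e\to m/(m+M)$ as $L\to\infty$.
\end{cor}

\subsection{Proofs of the main results}
The first two lemmas are used for both models. The splitting according to the sign of $\dot h$ is taken from the proof of \cite[Proposition 3.1]{GSST}.

\begin{lem}\label{L:comp}
Let $h_n>0$ solve $\ddot h_n=\varphi_n+\lambda_n$ on $[0,T]$, with data $(h_0,-v)$, where $\lambda_n=-\beta_n\dot h_n$ and $\beta_n\ge0$. Then almost everywhere
\begin{equation}\label{split}
(\lambda_n)_+=-\varphi_n1_{\{\dot h_n<0\}}-\frac d{dt}(\dot h_n)_-,\qquad
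(\lambda_n)_-=\varphi_n1_{\{\dot h_n>0\}}-\frac d{dt}(\dot h_n)_+ ,
\end{equation}
and $\|\lambda_n\|_{L^1}\le v+\|\varphi_n\|_{L^1}$. If $\varphi_n$ is bounded in $L^2$, then along a subsequence $h_n\to h$ uniformly and $\dot h_n\to\dot h$ boundedly almost everywhere. Moreover $\dot h\in BV$, and $\dot h(t)=0$ at every zero $t<T$ of $h$.
\end{lem}

\begin{proof}
The chain rule gives \eqref{split}, and integration gives the $L^1$ bound. Hence $\ddot h_n$ is bounded in $L^1$ and Helly's theorem applies. By \eqref{split}, for $s<t$,
\begin{equation}\label{oneside}
(\dot h_n)_\pm(t)\le(\dot h_n)_\pm(s)+C\sqrt{t-s}.
\end{equation}
So $(\dot h)_+$ has no upward jumps. At a zero of $h$ we have $\dot h(t-)\le0\le\dot h(t)$, and therefore $\dot h(t)=0$.
\end{proof}

\begin{lem}\label{L:sign}
Let $h\ge0$ satisfy $\dot h\in BV_{\rm loc}$, $\dot h=0$ on $\{h=0\}$, and $\ddot h=f$ on $\{h>0\}$, with $f$ bounded. Let $h(s)=0$. Then $|\dot h(t)|\le\int_s^t|f|$ for $t\ge s$. If $f<0$ on $(s,s+\e)$, then $h=0$ there. If $f>0$ on $(s,s+\e)$, there is $s'\in[s,s+\e]$ such that $h=0$ on $[s,s']$ and $h>0$ on $(s',s+\e]$.
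\end{lem}

\begin{proof}
Each component of $\{h>0\}$ to the right of $s$ starts with $h=\dot h=0$. Integrate $\ddot h=f$ from its left endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:str}]
\textbf{Step 1: existence and compactness.} The energy bounds $\xi$, $\dot h$ and $\dot\xi$. Lemma \ref{L:comp}, with $\varphi=-b(\xi)$ and $\lambda=-\mu\D\dot h$, gives
\[
\mu\int_{h(t)}^{h_0}\min_K\D(y,\cdot)\,dy\le\int_0^t|\lambda|\le v+t\max_K|b| .
\]
By (H.2), $h$ stays away from $0$ on bounded intervals, so the local solution is global. Along a subsequence, the conclusions of Lemma \ref{L:comp} hold for every $T$, and $z_n\to z$ in $C^1_{\rm loc}$. Thus $\ddot z=ab(\xi)$ and $E$ is non-increasing. Since $\lambda_n\to0$ locally uniformly on $\{h>0\}$, Lemma \ref{L:sign} applies with $f=-b(\xi)$.

\textbf{Step 2: the first contact.} Until the first zero of $h$ the limit solves \eqref{sys} with $\mu=0$, so $\xi=0$ and $h=h_0-vt$. At $t_0$ we have $\dot z=-v$ and $\dot h=0$. Hence $\dot\xi(t_0)=v$, and $E$ drops from $(1+a)v^2$ to $v^2$. In particular, $\xi$ takes values in $[y^-,y^+]$. Between $t_0$ and $t_*$ we have $\xi=-z$, and so $\xi=\bx$.

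If $t_*<\infty$, then $(\xi,\dot\xi)=(\bx,\dot\bx)\ne(0,0)$ at $t_*$. So $\xi$ and $\bx$ have the same strict sign just after $t_*$. By Lemma \ref{L:sign} and the definition of $t_*$,
\begin{equation}\label{after}
\xi<0,\quad\bx<0,\quad h>0\qquad\text{on some interval }(t_*,t_*+\e).
\end{equation}
This gives $t_*\ge t_1$ and proves $(i)$.

\textbf{Step 3: free flight.} On a component of $\{h>0\}$ with left endpoint $s\ge t_0$, we have $\ddot\xi+(1+a)b(\xi)=0$ and
\[
(1+a)h(t)=\dot z(s)(t-s)+\xi(t)-\xi(s).
\]
Since $|\dot z(s)|\le v$, this proves $(iii)$. For $(ii)$, take $s=t_*$ and let $(h,\xi)$ denote the free motion continued for all times. Then $\xi$ is periodic, with some period $P'$. Until $\xi$ first returns to the level $\xi(t_*)\le0$, we have $\ddot h=-b(\xi)>0$, so $h>0$. For the rest of the period $\xi\ge\xi(t_*)$, so again $h>0$. Finally, $h(t+P')=h(t)+pP'/(1+a)$. The free motion therefore never returns to the wall, and it coincides with the limit.
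\end{proof}

From now on $\lambda_n:=-\mu_n\D(h_n,\xi_n)\dot h_n$ and $\omega(\delta):=\max_{[-\delta,0]}|b|$. For $\delta\ge0$ put
\begin{equation}\label{Wn}
W_n:=\mu_n\Phi(h_n,-\delta),\qquad r_n:=\frac{\D(h_n,-\delta)}{\D(h_n,\xi_n)},\qquad\text{so that}\quad\dot W_n=r_n\lambda_n .
\end{equation}
On bounded time intervals, $\lambda_n$ and $\dot W_n$ are $O(\mu_n)$ wherever $h_n$ exceeds a fixed positive number.

\begin{lem}\label{L:stuck}
Let $t_0<T<t_*$ and $\delta>0$.
\begin{itemize}
\item[$(i)$] $\int_0^t\lambda_n\to v+\int_{t_0}^tb(\bx)=v+(v-\dot\bx(t))/a$, locally uniformly in $t\in(t_0,T]$.
\item[$(ii)$] For large $n$, $\lambda_n\le0$ on $[0,T]\cap\{\xi_n\le-\delta\}$.
\item[$(iii)$] $\limsup_n\int_{[0,T]\cap\{\xi_n>-\delta\}}(\lambda_n)_-\le T\omega(2\delta)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{oneside} and almost everywhere convergence, $(\dot h_n)_+\to0$ uniformly on $[0,T]$ and $\dot h_n\to0$ locally uniformly on $(t_0,T]$. Since $\lambda_n=\ddot h_n+b(\xi_n)$, this gives $(i)$.

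Suppose that $\xi_n(t)\le-\delta$ and $\dot h_n(t)<0$. There is $\tau>0$, independent of $n$ and $t$, such that $\xi_n\le-\delta/2$ on $[t-\tau,t]$. For large $n$ this interval lies in $[t_1,T]$. On it, $\ddot h_n\ge-b(\xi_n)\ge\beta>0$ wherever $\dot h_n<0$, with $\beta$ independent of $n$. Going backwards in time we find $\dot h_n(t-\tau)\le-\beta\tau$, which is impossible for large $n$. This proves $(ii)$.

For large $n$, the set in $(iii)$ is contained in $[0,T]\cap\{\xi>-2\delta\}$, which is a finite union of intervals. Integrate the second identity in \eqref{split} over each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flat}]
Suppose that the release occurs later than claimed. Then there is an interval $[s_1,s_2]\subset(t_1,t_*)$ on which $\bx<-\delta_2$. Use \eqref{Wn} with $\delta=\delta_1$. By Lemma \ref{L:stuck}$(ii)$ and (H.3), $\dot W_n\le(\lambda_n)_++O(\mu_n)$ on $[0,s_2]$, so $W_n(s_1)\le C$. For large $n$ we have $\dot h_n\ge0$ and $\xi_n\le-\delta_2$ on $[s_1,s_2]$. Therefore
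\[
-\int_{s_1}^{s_2}\lambda_n\le\mu_n\int_{h_n(s_1)}^{h_n(s_2)}\D(y,-\delta_2)\,dy
\le W_n(s_1)\,\frac{\Phi(h_n(s_1),-\delta_2)}{\Phi(h_n(s_1),-\delta_1)}\to0 .
\]
By Lemma \ref{L:stuck}$(i)$, the left-hand side tends to $\int_{s_1}^{s_2}|b(\bx)|>0$, a contradiction.

It follows that $p=-\dot\bx(t_*)\ge\sqrt{v^2-2aB(-\delta_2)}>0$, and Theorem \ref{T:str}$(ii)$ applies. If $\delta_2$ can be taken arbitrarily small, then $t_*=t_1$ and $p=v$ for every limit, so the limit is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hertz}]
\textbf{Step 1: the limit problem.} Consider a limit and use \eqref{Wn} with $\delta=0$. Since $\lambda_n$ is bounded in $L^1(0,T)$, splitting into $\{h_n\le\e\}$ and $\{h_n>\e\}$ shows that $\int_0^T|r_n-\rho(\xi)|\,|\lambda_n|\to0$. The function $\rho$ is continuous, and $\lambda_n\,dt$ converges weakly-$*$ to $d\dot h+b(\xi)\,dt$. Along a subsequence, $W_n$ therefore converges almost everywhere to a function $W$ that satisfies the equation in \eqref{lim}. We have $W\ge0$ because $W_n\ge-C\mu_n$, and $W=0$ on $\{h>0\}$. So \eqref{lim} holds.

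\textbf{Step 2: uniqueness.} Any solution of \eqref{lim} satisfies $\ddot h=f:=-b(\xi)$ on $\{h>0\}$. Two solutions therefore agree on $[0,t_0)$. Suppose they agree on $[0,s)$. They have the same state at $s$: the functions $h,\xi,\dot z$ are continuous, $\dot h(s)$ equals $\dot h(s-)$ or $0$ according as $h(s)>0$ or $h(s)=0$, and the jump of $\dot h$ determines that of $W$. We check that this state decides whether the motion just after $s$ is free ($h>0$) or pinned ($h=0$).

If $h(s)>0$ it is free, and if $W(s)>0$ it is pinned. Let $h(s)=W(s)=0$. If $E(s)=0$, the solution stays at rest. Otherwise $(\xi(s),\dot\xi(s))\ne(0,0)$, and $f$ has a strict sign just after $s$, determined by the state. If $f<0$, the motion is pinned by Lemma \ref{L:sign}. If $f>0$, then $W$ decreases strictly on the interval $[s,s']$ of that lemma. Since $W\ge0=W(s)$, we get $s'=s$, and the motion is free.

In each case both solutions solve the same locally Lipschitz ODE just after $s$. Hence they agree for all times, and the whole family converges.

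\textbf{Step 3: the release time.} Since $\rho(0)=1$, we have $W=\bar W$ on $[t_0,t_*)$, so $\bar W\ge0$ there. If $t_*<\infty$, then $W$ is continuous at $t_*$, and \eqref{after} shows that $\bar W(t_*)=0$ and that $\bar W<0$ just after $t_*$. This proves \eqref{tstar}. On each period $[t_0+jP,t_0+(j+1)P]$, the function $\bar W$ first increases and then decreases, and $\bar W(t_0+jP)=v+j\Gamma$. So $\bar W$ takes a negative value if and only if $\Gamma<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:curv}]
Here $\rho$ is a positive power of $R(0)/R(\xi)$, so $b(y)(\rho(y)-1)<0$ for $y\ne0$. Since $b(\bx)$ has mean zero over a period, $\Gamma<0$. If $R=\exp(L\xi)$, then $\bar W(t)\to-\infty$ as $L\to\infty$ for each $t\in(t_1,t_0+P)$. Thus $t_*\to t_1$ and $p\to v$, and Theorem \ref{T:str}$(ii)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mono}]
Statement $(ii)$ follows from (H.3) and Theorem \ref{T:hertz} with $\rho\equiv1$. For $(i)$ we may assume $\xi_1<0<\xi_2$, by (H.3). Fix $\theta<1$ with $\D(h,\xi_1)\le\theta\D(h,\xi_2)$ for small $h$. Fix $\sigma\in(0,v)$ such that $|\dot\bx|\le\sigma$ implies $\bx\notin[\xi_1,\xi_2]$. Choose an integer $j_0$ with
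\[
\e:=\frac{2v}{j_0}<\frac{(1-\theta)\sigma}{4a},
\]
and suppose that $t_*>T:=t_0+(j_0+1)P$.

\textbf{Step 1: one period is almost rigid.} Choose $\delta\in(0,|\xi_1|)$ with $T\omega(2\delta)\le v/4$. In the notation of \eqref{Wn}, set
\[
q_n:=\lambda_n-\dot W_n=(1-r_n)\lambda_n .
\]
Consider times $t\le T$ with $h_n\le h_1$, for large $n$. If $\lambda_n>0$, then $\xi_n>-\delta$ by Lemma \ref{L:stuck}$(ii)$, so $r_n\le1$ and $q_n\ge0$. If $\lambda_n\le0$ and $\xi_n\le-\delta$, then $r_n\ge1$ and again $q_n\ge0$. In the remaining case, $q_n\ge-(\lambda_n)_-$. By Lemma \ref{L:stuck}$(iii)$, $\limsup_n\int_0^T(q_n)_-\le v/4$. Also
\[
\int_0^Tq_n=\int_0^T\lambda_n-W_n(T)\le v+o(1).
\]
Hence $\int_0^T|q_n|\le2v$ for large $n$. Along a subsequence there is therefore a fixed period $J=[s,s+P]$, with $s=t_0+jP$ and $1\le j\le j_0$, such that $\int_J|q_n|\le\e$.

\textbf{Step 2: both strokes cross the same heights.} By Lemma \ref{L:stuck}$(i)$, for large $n$,
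\[
\Big|W_n(t)-W_n(s)-\frac{v-\dot\bx(t)}a\Big|\le\frac\sigma{2a}\qquad\text{for }t\in J .
\]
Let $J_\pm\subset J$ be the interval on which $|\dot\bx|\le\sigma$ and $\pm\bx>0$. Both $W_n(J_+)$ and $W_n(J_-)$ contain the interval $\Lambda_n$ of length $\sigma/a$ centered at $W_n(s)+v/a$.

For $w\in\Lambda_n$, let $y$ be the height with $\mu_n\Phi(y,-\delta)=w$, and write $D_0,D_1,D_2$ for the values of $\D(y,\cdot)$ at $-\delta,\xi_1,\xi_2$. For large $n$ we have $D_1\le D_0\le D_2$ and $D_1\le\theta D_2$. Moreover $\xi_n\ge\xi_2$ on $J_+$ and $\xi_n\le\xi_1$ on $J_-$. Since $|q_n|=|1/r_n-1|\,|\dot W_n|$, a change of variables gives
\[
\e\ge\int_{\Lambda_n}\Big[\Big(\frac{D_2}{D_0}-1\Big)+\Big(1-\frac{D_1}{D_0}\Big)\Big]dw
\ge\int_{\Lambda_n}\Big(1-\frac{D_1}{D_2}\Big)dw\ge\frac{(1-\theta)\sigma}a .
\]
This contradicts the choice of $\e$. Hence $t_*\le T$.
\end{proof}

\begin{rmk}\label{R:osc}
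Without the limit $\rho$, the outcome can depend on the sequence $\mu_n$. Take $\D=h^{-2}\exp(\chi(h)\xi)$, with $\chi$ smooth and $0\le\chi\le1$. By Theorem \ref{T:hertz}, all $\chi$ that equal $0$ near $h=0$ give the same trapped limit, and all $\chi$ that equal $1$ near $h=0$ give the same rebounding limit. Suppose that $\chi$ has been fixed on $[\e_j,\infty)$, and extend it so that it equals $j \bmod 2$ near $0$. Choose $\mu_j<1/j$ so that the solution is within $1/j$ of its limit on $[0,j]$. Then choose $\e_{j+1}<\e_j/2$ below the minimum of $h$ on $[0,j]$, and freeze $\chi$ on $[\e_{j+1},\infty)$. The resulting drag satisfies {\rm(H.2)} and {\rm(H.3)}. The body is trapped along $\mu_{2j}$ and rebounds along $\mu_{2j+1}$.
\end{rmk}

\section{Rebound of the elastic ellipsoid}\label{S:ell}

\subsection{Statement of the result}
Let $v_1:=mv/(m+I(1))\in[2v/3,v)$. Let $\bar c$ be the periodic solution of
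\[
(m+I(\bar c))\ddot{\bar c}+\tfrac12I'(\bar c)\dot{\bar c}^2+V'(\bar c)=0,\qquad\bar c(t_0)=1,\quad\dot{\bar c}(t_0)=-v_1 .
\]
In this section we set
\[
\bar W(t):=m\Big(v+\kappa(\bar c(t))\dot{\bar c}(t)-\int_{t_0}^t\kappa'(\bar c)\dot{\bar c}^2\,ds\Big).
\]
Since $\kappa'>0$, we have $\bar W(t)\to-\infty$ as $t\to\infty$.

\begin{thm}\label{T:ell}
Let $N\in\{2,3\}$ and $m,k,h_0,v>0$.
\begin{itemize}
\item[$(i)$] For every $\mu>0$, problem \eqref{ell} has a unique global solution, and the body never touches the wall.
\item[$(ii)$] As $\mu\to0$, the solutions converge locally uniformly on $[0,\infty)$ to a pair $(h,c)$. With $t_*:=\inf\{t>t_0:\bar W(t)<0\}<\infty$, we have $h(t)=(h_0-vt)_+$ on $[0,t_*]$, $c=\bar c$ on $[t_0,t_*]$, and $h>0$ just after $t_*$.
\item[$(iii)$] If $mv^2\ge2k$, then $h>0$ on $(t_*,\infty)$ and $h(t)/t\to\dot{\bar c}(t_*)>0$.
\end{itemize}
\end{thm}

The curvatures of the body stay between two positive constants independent of $\mu$. So this rebound involves no change of flatness.

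\subsection{Proof of the result}
\begin{proof}[Proof of Theorem \ref{T:ell}]
Fix $T$ and an upper bound for $\mu$; constants may depend on both. Set
\[
\pi:=m\dot Z+I(c)\dot c,\qquad f:=\frac{\frac12I'(c)\dot c^2+V'(c)}{I(c)} .
\]

\textbf{Step 1: no contact.} The energy $\frac m2\dot Z^2+\frac12I\dot c^2+V$ has derivative $F_1\dot h+F_2\dot c=-2\mu\int_{\mathcal F}|\Dsy u|^2$. Thus $c$, $1/c$, $\dot c$ and $\dot h$ are bounded. Since $\|\nabla u\|_{L^2}^2=2\int_{\RR^N_+}|\Dsy u|^2$, we also have
\begin{equation}\label{diss}
\mu\|\nabla u\|_{L^2}^2\le-F_1\dot h-F_2\dot c+C\mu,\qquad\int_0^T\mu\|\nabla u\|_{L^2}^2\,dt\le C .
\end{equation}
By \eqref{drag2} and \eqref{ell},
\[
\Big|\frac d{dt}\big(\mu S-m\kappa\dot Z\big)\Big|\le C+C\sqrt{\mu(1+S)}\,\sqrt\mu\,\|\nabla u\|_{L^2}.
\]
Hence $Y(t):=\max_{[0,t]}\mu(1+S)$ satisfies $Y\le C+C\sqrt Y$. This gives
\begin{equation}\label{Sbound}
\mu(1+S)\le C
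\end{equation}
as long as the solution exists in $[0,T]$, and $(i)$ follows.

\textbf{Step 2: the limit problem.} The Cauchy--Schwarz inequality and \eqref{drag1} give $|F_2|\le C\mu\|\nabla u\|_{L^2}$, so $\|F_2\|_{L^2(0,T)}\le C\sqrt\mu$. By \eqref{drag1} and \eqref{Sbound}, $\mu|\cR_{12}|\le C$. From \eqref{ell},
\[
\ddot h=f-\frac{F_2}I-\Big(\frac1m+\frac1I\Big)\big(\mu\cR_{11}\dot h+\mu\cR_{12}\dot c\big).
\]
So Lemma \ref{L:comp} applies, and $F_1$, $\ddot h$, $\ddot c$ are bounded in $L^1(0,T)$. Along a subsequence $\mu_n\to0$, the positions and $\pi_n$ converge uniformly, and the velocities converge boundedly almost everywhere. On $\{h>0\}$ we have $F_{1,n}\to0$ locally uniformly.

We claim that the error in \eqref{drag2} tends to $0$ in $L^1(0,T)$. By \eqref{diss}, \eqref{Sbound} and the bound on $F_2$, it suffices to show that $\int_0^T|F_{1,n}\dot h_n|^{1/2}\to0$. On $\{h=0\}$ this follows from the Cauchy--Schwarz inequality, because $\dot h_n\to0$ in $L^1$ there. On $\{h>0\}$ the integrand tends to $0$ pointwise and is bounded in $L^2$. This proves the claim.

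Along a further subsequence, $\mu_nS(h_n,c_n)$ therefore converges almost everywhere to some $W\in BV$ with $W(0)=0$, and
\begin{equation}\label{lim2}
\dot\pi=\tfrac12I'\dot c^2-V',\qquad dW=m\kappa(c)\,d\dot Z,\qquad h,W\ge0,\qquad hW=0 .
\end{equation}
Moreover, $\dot h=0$ on $\{h=0\}$ and the energy is non-increasing. In free motion $\ddot Z=0$ and $\ddot h=-\ddot c=f$. In pinned motion $\ddot c=-If/(m+I)$ and $\dot W=m\kappa\ddot c$, so $\dot W$ has the sign of $-f$.

\textbf{Step 3: identification of the limit.} Let $s$ be a zero of $h$ with positive energy. We show that $f$ has a strict sign just after $s$, determined by $(c(s),\dot c(s))$. This is clear if $f(s)\ne0$. If $f(s)=0$, then $\dot c(s)\ne0$, since the energy is positive. Lemma \ref{L:sign} gives $\dot h(t)=o(t-s)$. Hence $\dot c=(\pi-m\dot h)/(m+I(c))$ has right derivative $-If/(m+I)=0$ at $s$. The right derivative of $If$ at $s$ is then
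\begin{equation}\label{trans}
\big(\tfrac12I''(c)\dot c^2+V''(c)\big)\dot c\ne0,
\end{equation}
as required. The same computation applies to the pinned motion with the same state at $s$.

Step 2 of the proof of Theorem \ref{T:hertz} now applies to \eqref{lim2}, with $(c,\pi)$ in place of $(\xi,\dot z)$. So the limit is unique and the whole family converges.

Before $t_0$ we have $c=1$ and $h=h_0-vt$. Continuity of $\pi$ at $t_0$ gives $\dot c(t_0)=-v_1$, and then $W(t_0)=m(v-v_1)>0$. Until the release, $c=\bar c$, and an integration by parts gives $W=\bar W$. Since $W\ge0$ and $\bar W\to-\infty$, the release time is finite. At that time $W=0$, and just after it $f>0$ and $h>0$, by Lemma \ref{L:sign}. Hence $\bar W<0$ just after it, so the release time is $t_*$. This proves $(ii)$.

\textbf{Step 4: escape.} Assume $mv^2\ge2k$. The energy of $\bar c$ is $E_1=\frac12mvv_1\ge2k/3$, while $V(3/2)\le25k/72<\frac59E_1$. As $I$ is decreasing, for $\bar c\in[1,3/2]$ we have
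\[
|\dot{\bar c}|\ge v_1\sqrt{1-V(\bar c)/E_1}\ge\tfrac49v .
\]
At the first time $\tau>t_0$ at which $\bar c$ is maximal, it follows that
\[
\bar W(\tau)/m\le v-\tfrac49v\big(\kappa(3/2)-1\big)\le v-\tfrac{19}{18}v<0 .
\]
Until $\bar c$ first returns to $1$ we have $f<0$, so $\bar W$ increases. Thus $t_*$ lies between this return and $\tau$, and $p:=\dot{\bar c}(t_*)>0$.

In the free motion starting at $t_*$, the function $c$ is periodic and $h(t)=p(t-t_*)+c(t_*)-c(t)$. Initially $f>0$. By \eqref{trans}, $f$ cannot return to $0$ while $\dot c>0$. So $\ddot c<0$ until $c$ is maximal, and $\dot h=p-\dot c>0$ until $c$ is minimal. For the rest of the period $c\le c(t_*)$, so $h>0$. Each period adds the same positive amount to $h$, and $(iii)$ follows.
\end{proof}

\section{Summary and concluding remarks}\label{S:end}

In both models the limit impact is perfectly inelastic for the lowest point of the body. Dry two-mass models with such impacts are studied in \cite{CMP}. The difference here is the variable $W$, which lets the film pull as well as push. A change of the order of the singularity, as in Theorem \ref{T:flat}, releases the body in its first oscillation. A change of curvature releases it after finitely many.

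Our results have three limitations. Corollary \ref{C:crit} does not decide the speed $v=v_c$, unless Theorem \ref{T:hertz} applies. When only the curvature changes, the body may return to the wall after its release; we prove escape only under the conditions of Theorem \ref{T:str}$(ii)$ and Theorem \ref{T:ell}$(iii)$. Finally, the ellipsoid has one elastic degree of freedom and the fluid has no inertia. The conjecture of \cite{GSST} for an unconstrained elastic solid in a Navier--Stokes fluid remains open.

\appendix
\section{Drag force estimates}

The test field below is the one used in the no-collision results \cite{Hil,GVH,HT}. The idea of writing the viscous force as a time derivative comes from the same works and, for a deforming boundary, from \cite{GH}.

\begin{proof}[Proof of Proposition \ref{P:drag}]
For a scalar function $\Psi$, the field
\[
\mathcal L\Psi:=\tfrac1d\big(-x'\partial_y\Psi,\ \di_{x'}(x'\Psi)\big)
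\]
is solenoidal, and $\mathcal L1=U_1$, $\mathcal L((y-h)/c)=U_2$. Cutting off these two potentials gives smooth, compactly supported solenoidal fields whose flows carry the solid to all nearby configurations. Pulling back by the Piola transform turns the problem for $s_i$ into a coercive problem on a fixed space, with smooth dependence on $(h,c)$. Hence $\cR$ is smooth.

\textbf{Step 1: test fields.} The lower surface of the solid is the graph of
\[
g(x'):=h+c\big(1-\sqrt{1-|x'|^2/\ell^2}\big).
\]
Let $\mathcal G:=\{|x'|<\ell/2,\ 0<y<g(x')\}$ and $\phi(s):=3s^2-2s^3$. Take smooth functions $\chi$ and $\vartheta$ with $\chi=1$ on $[0,1/2]$, $\chi=0$ on $[3/4,\infty)$, $\vartheta=1$ on $[0,1]$ and $\vartheta=0$ on $[6/5,\infty)$. Put $\Psi_0:=\vartheta\big(|x'|^2/\ell^2+(y-Z)^2/c^2\big)$. Define
\[
\Psi:=\chi(|x'|/\ell)\,\phi(y/g)+\big(1-\chi(|x'|/\ell)\big)\Psi_0\qquad\text{on }\{|x'|<\ell,\ y<g\},
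\]
and $\Psi:=\Psi_0$ elsewhere. Then $\Psi\in W^{2,\infty}$ equals $1$ in the solid and vanishes on the wall together with its gradient. Its support is uniformly bounded, and outside $\mathcal G$ so are its first two derivatives.

In $\mathcal G$ we have $\Psi=\phi(y/g)$, $g\asymp h+|x'|^2$, $|\nabla g|\le C|x'|$ and $|\nabla^2g|\le C$. Therefore
\[
|\partial_y^j\Psi|\le\frac C{g^j}\ \ (j=1,2),\qquad|\nabla_{x'}\Psi|\le\frac{C|x'|}g,\qquad|\partial_y\nabla_{x'}\Psi|\le\frac{C|x'|}{g^2},\qquad|\nabla_{x'}^2\Psi|\le\frac Cg .
\]
The field $\tilde w:=\mathcal L((y-h)\Psi/c)$ is a competitor for $s_2$. Since $|y-h|\le g$ in $\mathcal G$, we have $|\nabla\tilde w|\le C(1+|x'|/g)$ there. This is bounded in $L^2(\mathcal G)$, so $\cR_{22}\le C$.

Let $w=(w',w_N):=\mathcal L\Psi$. In $\mathcal G$, all entries of $\nabla w$ other than $\partial_yw'$ are bounded by $C/g$, and
\[
\|1/g\|_{L^2(\mathcal G)}^2=\int_{|x'|<\ell/2}\frac{dx'}g\le C(1+S),
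\]
because this integral has the same order as $S$ when $h\to0$. The field $w-s_1\in\mathcal H$ vanishes in the solid, and $\Dsy w=0$ there. Hence
\begin{equation}\label{F1}
\begin{aligned}
F_1&=-2\mu\int_{\RR^N_+}\Dsy u:\Dsy w=-\mu\int_{\RR^N_+}\nabla u:\nabla w\\
&=-\mu\int_{\mathcal G}\partial_yu'\cdot\partial_yw'+O\big(\mu\sqrt{1+S}\,\|\nabla u\|_{L^2}\big).
\end{aligned}
\end{equation}

\textbf{Step 2: the main term.} In $\mathcal G$ we have $\partial_y^2w'=12x'/(dg^3)$. At $y=g$ we have $\partial_yw'=6x'/(dg^2)$ and $u'=-\dot c\,x'/(dc)$. Integrating by parts in $y$,
\[
\int_0^g\partial_yu'\cdot\partial_yw'\,dy=-\frac{6\dot c\,|x'|^2}{d^2c\,g^2}-\frac{12}{dg^3}\,x'\cdot\int_0^gu'\,dy .
\]
Write $g(r)$ for the value of $g$ on $|x'|=r$. Apply the divergence theorem to $u$ in the cylinder $\{|x'|<r,\ 0<y<g(r)\}$, whose top face lies in the solid. With $\zeta:=h/c$, it shows that the mean of $x'\cdot\int_0^gu'\,dy$ over $\{|x'|=r\}$ equals
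\[
-\frac{r^2}d\Big(\dot h+\frac{\dot c}c(g-h)\Big)=-\frac{r^2}d\Big(c\dot\zeta+\frac{\dot c}c\,g\Big).
\]
Substituting $x'=\ell X'$ and using $\ell^{d+2}/c=1/\kappa(c)$, we obtain
\begin{align*}
\int_{\mathcal G}\partial_yu'\cdot\partial_yw'&=\frac6{d^2}\int_{|x'|<\ell/2}|x'|^2\Big(\frac{2c\dot\zeta}{g^3}+\frac{\dot c}{cg^2}\Big)dx'\\
&=\ell^{d+2}\Big(-\frac{A'(\zeta)\dot\zeta}{c^2}+\frac{A(\zeta)\dot c}{c^3}\Big)=-\frac{\dot S}{\kappa(c)} .
\end{align*}
Together with \eqref{F1}, this proves \eqref{drag2}.

Finally, take $(\dot h,\dot c)=(0,1)$ in \eqref{drag2}. Then $\|\nabla u\|_{L^2}\le C$ by Step 1, and $|\partial_cS|\le CS$ because $\zeta|A'(\zeta)|\le2A(\zeta)$. This gives the bound on $\cR_{12}$.
\end{proof}

\end{document}
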